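\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nb}{\overline\nabla}
\newcommand{\dn}{\partial^\circ}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Blow-up mechanisms below the Lipschitz threshold]{Blow-up mechanisms below the Lipschitz threshold for the free-boundary Euler equations with surface tension}
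\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $H^3\times H^4$ solution of the three-dimensional incompressible Euler equations with surface tension, in a bounded domain of any topology, can break down in finite time in only three ways: (i) the domains cease to be uniformly $C^1$; (ii) for every $\eps>0$, the mean curvature is unbounded in $H^{1+\eps}$ \emph{and} the normal velocity is unbounded in $H^{3/2+\eps}$; (iii) the vorticity is not in $L^1_tL^\infty$. In the criterion of Hao, Luo and Yang the two boundary quantities give separate alternatives, in $H^{3/2}$ and $H^{5/2}$, and the vorticity replaces the velocity gradient only in simply connected domains. Our boundary norms lie half a derivative below the level at which Sobolev embedding gives a Lipschitz velocity. The missing regularity comes from a Strichartz estimate in isothermal coordinates on the moving surface.
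\end{abstract}
\keywords{Free boundary, Euler equations, surface tension, continuation criterion, Strichartz estimates}
\maketitle
\tableofcontents

\section{Introduction}
A drop of ideal liquid filling a bounded connected open set $\Omega_t\subset\R^3$, with free surface $\Gamma_t=\partial\Omega_t$, moves according to
\begin{equation}\label{Euler}
\begin{cases}
D_tv+\nabla p=0,\quad \dv v=0&\text{in }\Omega_t,\\
p=\kappa,\quad v\cdot n=V&\text{on }\Gamma_t.
\end{cases}
\end{equation}
Here $D_t=\partial_t+v\cdot\nabla$, $n$ is the outer unit normal, $\kappa$ is the sum of the principal curvatures, and $V$ is the normal speed of $\Gamma_t$. We write $\omega=\curl v$.

The local theory for rotational flows was developed in \cite{Sch,CS,SZ1,SZ2}. In particular, Shatah and Zeng \cite[Theorem B]{SZ2} solve \eqref{Euler} with $v\in H^3$ and $\Gamma_t\in H^4$. Solutions need not be global, since the surface can touch itself \cite{CCFGG,LY}. In a fixed domain, breakdown at time $T$ forces $\int_0^T\|\omega\|_{L^\infty}dt=\infty$ \cite{BKM,Fe}. For a free surface without surface tension, a criterion in pointwise norms is proved in \cite{IPTT}.

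We recall the criteria available with surface tension. Provided the surface stays away from self-contact, the solution continues in each of the following situations.
\begin{enumerate}[label=(\roman*)]
\item Julin and La Manna \cite{JL} assume that
\begin{equation}\label{JLc}
\sup_{t<T}\big(\|\Gamma_t\|_{C^{1,\alpha}}+\|V\|_{H^2(\Gamma_t)}+\|\nabla v\|_{L^\infty(\Omega_t)}\big)<\infty .
\end{equation}
T.~Luo and Yang \cite[Theorem 1.2]{LY} treat $H^3$ solutions, also with a magnetic field. Their Euler criterion is \eqref{JLc} with $\|\Gamma_t\|_{H^{2+\eps}}+\|\kappa\|_{H^{1/2}}$ as the first term.
\item For periodic graphs, C.~Luo and Zhou \cite{LZ} assume $\omega\in L^1_tL^\infty$ and, among other things, $C^3$ bounds for the height and its time derivative.
\item Hao, Luo and Yang \cite[Theorem 1.1]{HLY} assume that
\begin{equation}\label{HLYc}
\sup_{t<T}\big(\|\Gamma_t\|_{H^{2+\eps}}+\|\kappa\|_{H^{3/2}(\Gamma_t)}+\|V\|_{H^{5/2}(\Gamma_t)}\big)+\int_0^T\|\nabla v\|_{L^\infty(\Omega_t)}dt<\infty .
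\end{equation}
In simply connected domains they replace $\nabla v$ by $\omega$ \cite[Theorem 1.2]{HLY}.
\end{enumerate}
Criteria for irrotational graphs are given in \cite{PN1}.

Each of (i)--(iii) contains a Lipschitz bound for $V$. We show that such a bound need not be assumed. It suffices to control the vorticity and \emph{one} of $\kappa$ and $V$, in a space that embeds only into $C^{\eps}$ or $C^{1/2+\eps}$, respectively.

\subsection{Main results}
We set $\|f\|_{H^s(\Gamma)}=\|(1-\Delta_\Gamma)^{s/2}f\|_{L^2(\Gamma)}$. A family of domains is \emph{uniformly $C^1$} if there are $r>0$ and a modulus of continuity with the following property: in every ball of radius $r$ centered on its boundary, each domain is the region below a graph over the tangent plane, and the gradient of the graph function has that modulus.

\begin{theorem}\label{th1}
Let $(v,\Omega_t)$ solve \eqref{Euler} with $v\in C([0,T);H^3(\Omega_t))$ and embedded boundary $\Gamma_t\in C([0,T);H^4)$, where $T$ is maximal. If $T<\infty$, then at least one of the following holds.
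\begin{enumerate}[label={\rm(\arabic*)}]
\item Geometric degeneration: the family $\{\Omega_t\}_{t<T}$ is not uniformly $C^1$.
\item Curvature blow-up: for every $\eps>0$,
\[\limsup_{t\nearrow T}\|\kappa\|_{H^{1+\eps}(\Gamma_t)}=\infty .\]
\item Accumulation of vorticity:
\[\int_0^T\|\omega\|_{L^\infty(\Omega_t)}dt=\infty .\]
\end{enumerate}
\end{theorem}

\begin{remark}
An $H^{2+\eps}$ bound without self-contact excludes Case {\rm(1)}. So does a lower bound for the radius of interior and exterior tangent balls, which is how self-contact is excluded in \cite{HLY}. Thus Theorem \ref{th1} contains both main theorems of \cite{HLY}. It deletes the normal velocity from \eqref{HLYc}, lowers the curvature exponent from $3/2$ to $1+\eps$, and uses only the vorticity in every topology. Case {\rm(1)} does occur \cite[Theorem 1.3]{LY}.
\end{remark}

One can instead keep the normal velocity and delete the curvature.

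\begin{theorem}\label{th2}
Theorem \ref{th1} remains true if Case {\rm(2)} is replaced by
\begin{enumerate}
\item[{\rm(2$'$)}] for every $\eps>0$, $\ \limsup_{t\nearrow T}\|V\|_{H^{3/2+\eps}(\Gamma_t)}=\infty$.
\end{enumerate}
\end{theorem}

This weakens each of the three terms in \eqref{JLc}. Together, the theorems say that a singularity outside Cases (1) and (3) must exhibit both (2) and (2$'$). For irrotational flows Case (3) is absent.

\begin{remark}
The exponents $1$ and $3/2$ are the lowest at which these norms can control $\int\|\nb V\|_{L^\infty}dt$ in the problem linearized at a ball at rest. That problem has the solutions with normal displacement $\cos(\sqrt{j(j-1)(j+2)}\,t)Y_j$, where $Y_j$ is the $L^2$-normalized zonal harmonic of degree $j$. For these, the perturbations of $\kappa$ in $L^\infty_tH^s$ and of $V$ in $L^\infty_tH^{s+1/2}$ have size $j^{s+2}$, while $\int_0^1\|\nb V\|_{L^\infty}dt\approx j^3$. This does not prove that the theorems themselves are optimal. We do not know whether they hold for some $\eps\le0$.
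\end{remark}

\subsection{Comparison with energy and paradifferential approaches}
The proof has three parts.
\begin{enumerate}[label=(\roman*)]
\item \emph{Exchange between shape and speed.} Interpolation in time converts a bound for $\kappa$ into one for $V$, and conversely.
\item \emph{Dispersion.} Strichartz estimates for irrotational capillary waves were proved in \cite{CHS,ABZ,PN2,Ai}. For two-dimensional graphs, the local theory of Ai \cite{Ai} requires $\kappa\in H^s$ with $s>15/14$, together with the matching velocity bound. We reach $s>1$ by using isothermal coordinates, in which the metric is two derivatives smoother than the curvature (cf.\ \cite{DK}). They play the role of the one-dimensional change of variables in \cite{ABZ}. We take $V$ and the normal acceleration as unknowns, so that no derivative of $\omega$ enters the error estimates. The linear estimate follows Koch and Tataru \cite{KT} and \cite[Section 3]{Ai}, and the adapted time partition comes from \cite{Ta,Ai}.
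\item \emph{Energy.} We use the functional and the integrations by parts of \cite{Sch,JL,HLY}. The estimate is closed with the control parameter $\|\nabla v\|_{L^\infty}+\|\kappa\|_{C^{1/2}}$, and without an assumed top-order bound for $V$.
\end{enumerate}

\subsection{Paper structure}
Section \ref{s2} collects geometric, elliptic and dispersive lemmas. Theorem \ref{th1} is proved in Section \ref{s3}. Section \ref{s4} reduces Theorem \ref{th2} to it.

\section{Auxiliary results}\label{s2}
We often omit the subscript $t$. The norm $\|\cdot\|_m$ is that of $L^m(\Omega)$, or of $L^m(\R^d)$ in coordinates. We write $\nb$ for the tangential gradient, $\II=\nb n$, and $(\nabla v)_{ij}=\partial_jv^i$. The symbol $*$ denotes contractions with coefficients polynomial in $n$. Let $\HH$ be the harmonic extension and $\NN=\partial_n\HH$. Put
\[
a=D_tv=-\nabla p,\quad a_n=a\cdot n,\quad w=D_ta,\quad q=D_tp,\quad p_0=p-\HH\kappa,
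\]
\[
L(t)=1+\|\nabla v\|_\infty,\qquad \LL(t)=1+\int_0^tL\,ds .
\]
The normal time derivative on $\Gamma$ is $\dn=D_t-v\cdot\nb$. The $P_\la$, $\la=1,2,4,\dots$, are Littlewood--Paley operators with real even symbols.

We use the local theory in the following form. Problem \eqref{Euler} is locally well posed in $H^3\times H^4$, with $a\in H^{3/2}$, $q\in H^1$ and $w\in L^2$. A solution extends past $T$ if the ball radius stays bounded below and $\|v\|_{H^3}+\|\kappa\|_{H^2}$ stays bounded (\cite{SZ2}; see also \cite[Section 3]{HLY}). Smooth data converging in $H^3\times H^4$ give smooth solutions on a common time interval, bounded in $H^3\times H^4$ (\cite{SZ2} and \cite[Main Theorem]{JL} with zero charge).

\begin{lemma}
On $\Gamma$ we have
\begin{gather}
\dn\kappa=-\Delta_\Gamma V-|\II|^2V,\qquad (\dn+2v\cdot\nb)V=a_n+\II(v,v),\label{id1}\\
q=-n\cdot\Delta_\Gamma v-2\II:\nb v,\qquad D_tq=-\Delta_\Gamma a_n+\mathfrak R,\label{id2}
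\end{gather}
where $\mathfrak R=-|\II|^2a_n-|\nb p|^2+\nabla^2v*\nabla v+\II*\nabla v*\nabla v$. In $\Omega$ we have
\begin{gather}
w=-\nabla q-(\nabla v)^\top a,\qquad D_tw=-\nabla D_tq-2(\nabla v)^\top w-(\nabla a)^\top a,\label{id3}\\
\dv a=\tr(\nabla v)^2,\qquad \dv w=3\tr(\nabla v\nabla a)-2\tr(\nabla v)^3,\label{id4}\\
\dv D_tw=4\tr(\nabla v\nabla w)+3\tr(\nabla a)^2-12\tr((\nabla v)^2\nabla a)+6\tr(\nabla v)^4.\label{id5}
\end{gather}
\end{lemma}
\begin{proof}
The second identity in \eqref{id1} follows from $D_tn=-(\nb v)^\top n=-\nb V+\II v$. The others are contained in \cite[Section 3.1]{SZ1} and \cite[Lemmas 2.1--2.5]{HLY}. Those involving $D_tq$ or $D_tw$ will be used only for smooth solutions.
\end{proof}

\emph{From now on $T<\infty$, and Cases {\rm(1)} and {\rm(3)} do not occur.} Implicit constants may depend on the solution, but not on the time or the frequency. Conservation of energy gives $\|v\|_2\ls1$.

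The domains are connected, uniformly $C^1$ and of fixed volume, so their diameters are bounded. Their centers of mass move with constant velocity. By Arzel\`a--Ascoli they form a precompact family of $C^1$ domains. Since $\partial_t1_{\Omega_t}=-\dv(1_{\Omega_t}v)$ is bounded in $H^{-1}(\R^3)$, there is only one limit point as $t\to T$. Hence $\Omega_t$ converges in $C^1$.

Fix a small absolute constant $\eps_0$ and then a small $r_0$, and let $\DD_j=\{x'\in\R^2:|x'|<jr_0\}$. After moving the time origin close to $T$, we have the following.
\begin{enumerate}[label=(G\arabic*)]
\item In finitely many fixed cylinders $\DD_8\times(-8r_0,8r_0)$, each in its own Cartesian frame, $\Omega_t=\{x_3<\eta(t,x')\}$. Here $|\eta|\le\eps_0r_0$, $|\nabla\eta|\le\eps_0$, and $\nabla\eta$ has a modulus of continuity $\varpi$ independent of $t$. The graphs over $\DD_1$ cover $\Gamma_t$.
\item There are diffeomorphisms $\Phi_t$ from a fixed smooth domain onto $\Omega_t$ that converge in $C^1$ to a diffeomorphism and satisfy $|\partial_t\Phi_t|\ls\|V\|_{L^\infty(\Gamma)}$.
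\end{enumerate}
For (G2), write $\Gamma_t$ as a graph over a nearby smooth surface along a smooth transversal field, and cut off the displacement.

Norms of $\eta$ are taken on $\DD_6$. The interior estimates below hold equally on any $\DD_j$ with $j<8$. Fix $\zeta\in C_c^\infty(\DD_3)$ equal to $1$ on $\DD_2$, and $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\nu=(-\nabla\eta,1)$. Differentiating $x_3=\eta(t,x')$ along a trajectory gives
\begin{equation}\label{eta}
\eta_t=|\nu|V,\qquad \eta_{tt}=|\nu|a_n-2v'\cdot\nabla\eta_t-\nabla^2\eta(v',v').
\end{equation}

\begin{lemma}\label{geo}
Let $k=1+\|\II\|_{L^\infty(\Gamma)}$ and $Y=1+\max\|\eta\|_{C^{2,\eps}}$, the maximum being over the charts. For $1<s<2$, $0<\eps<1$ and $1<m<\infty$,
\begin{gather}
\|f\|_{W^{1,2/(2-s)}(\Gamma)}\ls\|f\|_{H^s(\Gamma)},\label{sob}\\
k^{1+\eps}\ls Y\ls1+\|\kappa\|_{C^\eps(\Gamma)},\label{schauder}\\
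\|F\|_{W^{1,m}(\Omega)}\ls\|\dv F\|_m+\|\curl F\|_m+\|F\cdot n\|_{W^{1-1/m,m}(\Gamma)}+k\|F\|_m.\label{divcurl}
\end{gather}
\end{lemma}
\begin{proof}
Sobolev norms of order between $-1$ and $1$ can be computed in the charts. Thus $\Delta_\Gamma f\in H^{s-2}\subset W^{-1,l}$ with $l=2/(2-s)$. The $W^{1,l}$ estimate for divergence-form equations with equicontinuous coefficients gives \eqref{sob}.

Next, $\eta$ solves
\begin{equation}\label{mce}
\Delta\eta-|\nu|^{-2}\nabla^2\eta(\nabla\eta,\nabla\eta)=-|\nu|\kappa .
\end{equation}
On discs of radius $r_0/k$ the coefficients obey scale-invariant Lipschitz bounds. The interior Schauder estimate, applied to $\eta$ minus a tangent plane, gives $Y\ls\|\kappa\|_{C^\eps}+k^{1+\eps}$. Taylor's formula gives $k\ls1+\varpi(r)/r+r^\eps Y$ for $r\le r_0$. Taking $r=\delta Y^{-1/(1+\eps)}$ with $\delta$ small shows that $k^{1+\eps}=o(Y)$ as $Y\to\infty$. This proves \eqref{schauder}.

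For \eqref{divcurl} we may assume that $F$ is supported in a chart of slope at most $\delta=\delta(m)$. In the variables $y=(x',x_3-\eta)$, the field $\tilde F=(F',F\cdot n(x'))$ satisfies $|\nabla_y\tilde F-\nabla_xF|\ls\delta|\nabla F|+k|F|$. Apply the half-space div-curl estimate to $\tilde F$ and absorb the term with $\delta$.
\end{proof}

\begin{lemma}\label{vel}
For $2\le m<\infty$ and $t_1<T$, with suprema over $[0,t_1]$,
\begin{align}
\sup\|v\|_m&\ls_m1+\sup\|V\|_{L^\infty(\Gamma)},\label{vLm}\\
\sup\|v\|_{W^{1,m}}&\ls_m1+\sup\big(\|V\|_{W^{1-1/m,m}(\Gamma)}+k\|v\|_m\big).\label{vW1m}
\end{align}
\end{lemma}
\begin{proof}
Write $v=u+\nabla\phi$ with $\Delta\phi=0$ and $\partial_n\phi=V$. On bounded $C^1$ domains the weak Neumann problem is well posed in $W^{1,m}$ and the Helmholtz projection is bounded on $L^m$ \cite{SS}. The constants are uniform by (G2). Hence $\|\nabla\phi\|_m\ls\|V\|_{L^\infty}$, and $\|u\|_m$ is controlled by the integrals $\int v\cdot\xi$ over divergence-free $\xi\in C_c^\infty(\Omega_t)$ with $\|\xi\|_{m'}\le1$.

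Carry $\xi$ to earlier times by the Piola transform associated with $\Phi$. It stays divergence free, compactly supported and bounded in $L^{m'}$. It solves $\partial_t\xi=\curl(X\times\xi)$, where $X=\partial_t\Phi\circ\Phi^{-1}$. Since $\partial_tv-v\times\omega$ is a gradient,
\[
\Big|\frac d{dt}\int v\cdot\xi\Big|=\Big|\int((v-X)\times\omega)\cdot\xi\Big|\ls\|\omega\|_\infty\big(\|v\|_m+\|V\|_{L^\infty}\big).
\]
Gr\"onwall's inequality gives \eqref{vLm}. Likewise $D_t\omega=\omega\cdot\nabla v$ gives $\frac d{dt}\|\omega\|_m\le\|\omega\|_\infty\|\nabla v\|_m$, and \eqref{vW1m} follows from \eqref{divcurl} and Gr\"onwall's inequality.
\end{proof}

Once $\eta$ is bounded in $C^{2,\eps}$, the ball radius is bounded below, and the following standard facts hold uniformly (see \cite{GT} and \cite[Appendix]{SZ1}).
\begin{itemize}
\item The normal has an extension $N$ bounded in $C^1(\overline\Omega)$. For $|s|\le2$ the $H^s(\Gamma)$ norm can be computed in charts.
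\item The Dirichlet and Neumann problems satisfy the $W^{2,m}$ and Schauder estimates. If $\eta$ is bounded in $H^{3+\eps}$, they also satisfy the $H^s$ estimates for $2\le s\le3$.
\item $\HH$ maps $C^{1/2}(\Gamma)$ to $C^{1/2}(\overline\Omega)$. For $\frac12\le s\le\frac32$, it maps $H^s(\Gamma)$ to $H^{s+1/2}(\Omega)$, and $1+\NN:H^s(\Gamma)\to H^{s-1}(\Gamma)$ is an isomorphism.
\end{itemize}
The next lemma uses the same splitting of $v$ as \cite{LZ,HLY}. Its proof is local, so it needs no topological assumption.

\begin{lemma}\label{log}
If $\eta$ is bounded in $C^{2,\eps}$ and $0<\delta\le\eps$, then
\[
L\ls1+\|V\|_{C^{1,\delta}(\Gamma)}+\big(\|\omega\|_\infty+\|v\|_{C^\delta}\big)\log(2+\|v\|_{H^3}).
\]
\end{lemma}
\begin{proof}
With $v=u+\nabla\phi$ as above, $\|\nabla^2\phi\|_\infty\ls\|V\|_{C^{1,\delta}}$ and $\|u\|_\infty\ls\|v\|_{C^\delta}$. Put $M=\|\omega\|_\infty+\|u\|_\infty$. We claim that $u$ is log-Lipschitz with constant $O(M)$.

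Extend $\eta$ to $\R^2$ by a cutoff, let $\varphi_r$ be a mollifier, and set
\[\Psi(y)=(y',\eta(y'))+y_3(\varphi_{|y_3|}*\nu)(y'),\qquad y_3\le0.\]
Then $\Psi$ is bounded in $C^{1,1}$, $|\nabla\Psi-I|\ls\eps_0$, and $\partial_3\Psi=\nu$ at $y_3=0$. Let $\alpha$ be a smooth cutoff of $(\nabla\Psi)^\top u\circ\Psi$, and let $\mathbf M=\det\nabla\Psi\,(\nabla\Psi^\top\nabla\Psi)^{-1}$. The components $\alpha_3$, $\mathbf M^{13}$, $\mathbf M^{23}$ vanish at $y_3=0$. Extend them oddly and the other components evenly. On $\R^3$ the matrix $\mathbf M$ is Lipschitz and close to $I$, and $|\curl\alpha|+|\dv(\mathbf M\alpha)|\ls M$.

The commutator $[P_\la\nabla,\mathbf M]$ is uniformly bounded on $L^\infty$. So, for $\la\ge2$,
\[
\la\|P_\la\alpha\|_\infty\ls\|P_\la\curl\alpha\|_\infty+\|P_\la\dv\alpha\|_\infty\le C'M+C\eps_0\la\|P_\la\alpha\|_\infty,
\]
with $C$ absolute. Absorbing the last term proves the claim near $\Gamma$. In the interior no flattening is needed.

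Difference quotients of step $r$ in an interior cone, and $H^3\subset C^{1,1/2}$, now give
\[\|\nabla v\|_\infty\ls\|V\|_{C^{1,\delta}}+M\log(1/r)+r^{1/2}\|v\|_{H^3}.\]
Take $r\approx(2+\|v\|_{H^3})^{-2}$.
\end{proof}

We finish with estimates on $\R^2$. Let $\mu(\xi)=\la^j\mu_0(\xi/\la)$ with $\mu_0\in C_c^\infty(\R^2\setminus0)$. If the superscript $\mathrm w$ denotes Weyl quantization, then
\begin{equation}\label{comm}
\begin{gathered}
\|[\mu(D),f]\|_{L^2\to L^2}+\|(f\mu)^{\mathrm w}-f\mu(D)\|_{L^2\to L^2}\ls\la^{j-1}\|\nabla f\|_\infty,\\
\|[\mu(D),f]\|_{H^s\to L^2}\ls\la^{j-1-s}\|f\|_{C^2},\qquad|s|\le1.
\end{gathered}
\end{equation}
The first line is Schur's test on the kernels. The second follows from it for $s=\pm1$ by the Leibniz rule, and in general by interpolation. Fix a real even $\theta\in C_c^\infty(\R^2\setminus0)$ equal to $1$ for $\frac1{16}\le|\xi|\le16$.

\begin{lemma}\label{str}
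Let $\sigma>0$, let $\la$ be large, and let $I$ be an interval with $\int_IL\,dt\le\la^{-1/2-\sigma}$. Let $b(t,y)\in\R^2$ and $\gamma(t,y)\gtrsim1$ be continuous in $t$ and have spatial frequencies $O(\sqrt\la)$. Suppose that $\|b\|_\infty+\|\gamma\|_{C^2}\ls1$ and $\|\nabla b\|_\infty\ls L$. If $G$ has frequencies in $\la/4\le|\xi|\le4\la$, then
\[
\|G\|_{L^2_IL^\infty}\ls\la^{1/4}\sqrt{\log\la}\,\Big(\|G\|_{L^\infty_IL^2}+\|(\partial_t+b\cdot\nabla+i\gamma|D|^{3/2})G\|_{L^1_IL^2}\Big).
\]
\end{lemma}
\begin{proof}
Let $\mathfrak a=\theta(\xi/\la)(b\cdot\xi+\gamma|\xi|^{3/2})$. By \eqref{comm}, replacing the operator by $\partial_t+i\mathfrak a^{\mathrm w}$ costs $O(L+\la^{1/2})\|G\|_2$, which is acceptable. Let $\mathcal S(t,s)$ be the unitary evolution of this operator. Let $\tilde P$ be a smooth cutoff to $\la/8\le|\xi|\le8\la$ with $\tilde PG=G$. By Duhamel's formula, the $TT^*$ argument and Young's inequality, it suffices to show that
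\begin{equation}\label{disp}
\|\tilde P\mathcal S(t,s)\tilde P\|_{L^1\to L^\infty}\ls\la^2(1+\la^{3/2}\tau)^{-1},\qquad \tau=t-s>0 .
\end{equation}
For $\tau\le\la^{-3/2}$ this is Bernstein's inequality.

Otherwise put $\ell=(\tau\la^{-1/2})^{1/2}$ and $R=\la\ell\ge1$, and rescale $y=\ell z$, $\xi=\rho/\ell$. Then $\la^{3/2}=R^2/\tau$, $R\ell\le\la^{-\sigma}$ and $\ell\sqrt\la\le1$. For $|\alpha|+|\beta|\ge2$ it follows that
\begin{equation}\label{symb}
|\partial_z^\alpha\partial_\rho^\beta\mathfrak a|\ls
\begin{cases}\tau^{-1},&\alpha=0,\\ \la^{-\sigma}(\tau^{-1}+\la^{1/2+\sigma}L),&\alpha\ne0.\end{cases}
\end{equation}
In the time variable $dt'=(\tau^{-1}+\la^{1/2+\sigma}L)dt$, the interval $[s,t]$ has length at most $2$, and all derivatives of the symbol of order at least two are bounded. For such real symbols, the theorem of Tataru and Koch--Tataru (\cite{KT}; see \cite[Theorem 1]{MMT}) states that
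\[|\langle\mathcal S(t,s)\phi_X,\phi_{X'}\rangle|\ls_j\langle X'-X^t\rangle^{-j}\quad\text{for all }j.\]
Here $\phi_X$ is the Gaussian coherent state at $X=(z,\rho)$, and $X^t=(z^t,\rho^t)$ is the image of $X$ under the Hamilton flow from $s$ to $t$.

Let $\mathcal A=\{R/8\le|\rho|\le8R\}$. Expanding in coherent states bounds the kernel of $\mathcal S(t,s)\tilde P$ at $(z_1,z_0)$ by
\begin{equation}\label{ker}
C\iint\langle z-z_0\rangle^{-3}\langle\operatorname{dist}(\rho,\mathcal A)\rangle^{-3}\langle z_1-z^t(z,\rho)\rangle^{-3}\,dz\,d\rho .
\end{equation}
The region $\operatorname{dist}(\rho,\mathcal A)\ge R/100$ contributes $O(1)$. Cover the rest by $O(1)$ discs of radius $R/100$. Along the flow, $\xi$ changes by $O(\la^{3/2}\tau+\la\int_IL)=O(\la^{1-\sigma})$. So rays from these discs remain where $\theta=1$, and there $\partial_\rho^2\mathfrak a\gtrsim\tau^{-1}$ as a symmetric matrix. The linearized Hamilton equations and \eqref{symb} give
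\[
\partial_\rho\rho^t=I+O(\la^{-\sigma}),\qquad\partial_\rho z^t=\int_s^t\partial_\rho^2\mathfrak a+O(\la^{-\sigma}).
\]
Thus the symmetric part of $\partial_\rho z^t$ is uniformly positive. On each disc, $\rho\mapsto z^t$ is therefore injective with Jacobian $\gtrsim1$, and \eqref{ker} is $O(1)$. Undoing the scaling gives the bound $\ell^{-2}=\la^{1/2}/\tau$, which is \eqref{disp}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}
Suppose that Case (2) also fails. Then, for some $0<\eps\le1/10$,
\begin{equation}\label{hyp}
\sup_{t<T}\|\kappa\|_{H^{1+\eps}(\Gamma_t)}<\infty .
\end{equation}
Set $\sigma=\eps/3$. We first recover bounds for the velocity from \eqref{hyp}.

\begin{proposition}\label{low}
Uniformly for $t<T$,
\begin{equation}\label{S}
\|\eta\|_{H^{3+\eps}}+\|V\|_{H^{3/2+\sigma}(\Gamma)}+\|a_n\|_{H^\sigma(\Gamma)}+\|v\|_{W^{1,6}}+\|p_0\|_{H^2}+\|a\|_3+\|a\|_{L^2(\Gamma)}\ls1 .
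\end{equation}
\end{proposition}
\begin{proof}
By \eqref{sob}, $\kappa$ is bounded in $C^\eps$. By \eqref{schauder}, $\eta$ is bounded in $C^{2,\eps}$. Differentiating \eqref{mce} gives an elliptic equation for $\nabla\eta$ with $C^1$ coefficients, whose right side consists of $\nabla\kappa$ and terms quadratic in $\nabla^2\eta$. It bounds $\eta$ first in $H^3$ and then in $H^{3+\eps}$.

Let $T/2<t_1<T$. For Banach-valued functions on $[0,t_1]$ we shall use Landau's inequality
\begin{equation}\label{landau}
\sup\|f'\|\le2\tau^{-1}\sup\|f\|+\tau\sup\|f''\|,\qquad0<\tau\le T/4 .
\end{equation}

\emph{Step 1: $V$ is bounded.} Let $M=1+\sup_{[0,t_1]}\|V\|_{L^\infty}$ and $12\le m<\infty$. By \eqref{vLm}, $\|v\|_m\ls M$. For $g$ vanishing on $\Gamma$,
\[
\int_\Omega p_0\Delta g=\int_\Gamma V^2\partial_ng-\int_\Omega v\otimes v:\nabla^2g .
\]
Duality with the $W^{2,(m/2)'}$ estimate, and the maximum principle for $\HH\kappa$, give $\|p\|_{m/2}\ls M^2$.

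Let $\psi$ be supported in a disc of radius $r\le r_0$ about $x_0'\in\DD_4$, with $|\nabla^j\psi|\ls r^{-2-j}$ for $j\le2$. Fix $t$ and put $h=\psi(x')\chi((x_3-\eta(t,x_0'))/r)$. For $s$ near $t$, the difference $\int_{\Omega_s}h-\int\psi\eta(s)\,dx'$ is constant. Therefore
\[
\int\psi\eta_t=\int_\Omega v\cdot\nabla h,\qquad
\int\psi\eta_{tt}=\int_\Omega(v\otimes v:\nabla^2h+p\Delta h)-\int_\Gamma\kappa\,\partial_nh .
\]
These are $O(r^{-3/2})$ and $O(M^2r^{-1-6/m})$, respectively. At each point, the kernel of $P_\la\zeta$ is a rapidly convergent sum of such functions $\psi$ with $r=r_0/\la$, and it decays rapidly away from $\DD_3$. Hence
\begin{equation}\label{weak}
\|P_\la(\zeta\eta_t)\|_\infty\ls\la^{3/2},\qquad\|P_\la(\zeta\eta_{tt})\|_{L^2\cap L^\infty}\ls M^2\la^{1+6/m}.
\end{equation}
Take $m=12$. Since $\|P_\la(\zeta\eta)\|_\infty\ls\la^{-2}$, \eqref{landau} gives $\|P_\la(\zeta\eta_t)\|_\infty\ls M\la^{-1/4}$. Using this above a frequency $\la_0$, and \eqref{weak} below it, we get $M\ls\la_0^{3/2}+M\la_0^{-1/4}$. For large $\la_0$ this yields $M\ls1$.

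\emph{Step 2: $v$ is bounded.} We have $\|P_\la(\zeta\eta)\|_2\ls\la^{-3-\eps}$. By \eqref{landau} and \eqref{weak} with $m$ large, $\zeta\eta_t$ and $V$ are bounded in $H^{1+\sigma}$. This space embeds in $W^{1-1/l,l}(\Gamma)$ for some $l>3$. By Lemma \ref{vel}, $v$ is bounded in $W^{1,l}\subset L^\infty$.

\emph{Step 3.} Now $p_0$ is bounded in $W^{2,3/2}$, so $a_n=-\NN\kappa-\partial_np_0$ is bounded in $L^2(\Gamma)$. By \eqref{eta}, $\eta_{tt}$ is bounded in $L^2$. Then \eqref{landau} gives $\|P_\la(\zeta\eta_t)\|_2\ls\la^{-(3+\eps)/2}$. Thus $V$ is bounded in $H^{3/2+\sigma}\subset W^{5/6,6}$, and Lemma \ref{vel} bounds $v$ in $W^{1,6}$. It follows that $p_0$ is bounded in $H^2$. The bounds for $a$ follow from $a=-\nabla\HH\kappa-\nabla p_0$.
\end{proof}

The second identity in \eqref{id1} and the next lemma form a system for $(V,a_n)$.

\begin{lemma}\label{acc}
We have $\|\dn a_n-\NN\Delta_\Gamma V\|_{H^{-1/2}(\Gamma)}\ls L$.
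\end{lemma}
\begin{proof}
The field $W=(v\cdot N)N$ equals $Vn$ on $\Gamma$ and satisfies $|\nabla W|\ls L$. Let $f\in H^1(\Omega)$ be harmonic at the time considered, and transport it by $W$. Thus $D_tf=(v-W)\cdot\nabla f$. We differentiate in time the identity
\[
\int_\Gamma a_nf=-\int_\Omega\nabla p\cdot\nabla f+\int_\Omega f\tr(\nabla v)^2 .
\]
The left side gives $\int_\Gamma(\dn a_n+\kappa Va_n)f$. Since $(\partial_t+W\cdot\nabla)p$ has trace $\dn\kappa$, the first term on the right gives
\[
-\int_\Gamma\dn\kappa\,\NN f+\int_\Omega\nabla W*a*\nabla f .
\]
Since $D_t\tr(\nabla v)^2=2\dv(a\cdot\nabla v)-2\tr(\nabla v)^3$, the second term gives
\[
\int_\Omega\big(D_tf\tr(\nabla v)^2-2(a\cdot\nabla v)\cdot\nabla f-2f\tr(\nabla v)^3\big)+2\int_\Gamma f\,(a\cdot\nabla v)\cdot n .
\]
By \eqref{S}, all terms not containing $\dn$ are $O(L\|f\|_{H^1})$. Hence $\|\dn a_n+\NN\dn\kappa\|_{H^{-1/2}}\ls L$. Now use \eqref{id1} and $\||\II|^2V\|_{H^{1/2}}\ls1$.
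\end{proof}

Since $\II$ is bounded, we may assume that $r_0$ was chosen with $r_0|\nabla^2\eta|\le1$.

\begin{lemma}\label{iso}
In each chart there are coordinates $y=y(t,x')$ on the graph over $\DD_5$, bounded in $C^{2,\eps}$ and $C^1$-close to $x'$, in which
\[
\Delta_\Gamma=c^2\Delta_y,\qquad\dn=\partial_t+b_0\cdot\nabla_y,\qquad v\cdot\nb=b_1\cdot\nabla_y .
\]
For $y\in\DD_4$ we have $|c-1|\le\frac12$ and
\[
\|c\|_{C^2}+\|\partial_tc\|_\infty+\|b_0\|_{C^1}+\|b_1\|_\infty\ls1,\qquad\|\nabla b_1\|_\infty+\|\partial_tb_1\|_2\ls L .
\]
\end{lemma}
\begin{proof}
Let $g=I+\nabla\eta\otimes\nabla\eta$ and $\mathbf a=\sqrt{\det g}\,g^{-1}$. Solve $\dv(\mathbf a\nabla y^1)=0$ in $\DD_6$ with $y^1=x_1$ on the boundary. Let $y^2$ be the conjugate function of mean zero, so that $\nabla y^2=(\mathbf a\nabla y^1)^\perp$. The matrix $\mathbf a$ is bounded in $C^{1,\eps}$, and $|\mathbf a-I|+r_0|\nabla\mathbf a|\ls\eps_0$. Schauder estimates show that $y$ is bounded in $C^{2,\eps}$ and $|\nabla y-I|\ls\eps_0$.

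In these coordinates the metric is $c^{-2}|dy|^2$ with $c=|\nb y^1|$. Its Gauss curvature $c^2\Delta_y\log c$ is bounded in $C^\eps$. Hence $c$ is bounded in $C^{2,\eps}$ in the interior.

Differentiate the equations for $y$ in $t$ at fixed $x'$. The energy estimate gives $\|\partial_ty\|_{H^1}\ls\|\nabla\eta_t\|_{L^2}\ls1$, so $b_0=\dn y$ is bounded in $L^2$. The normal time derivative of the metric is $2V\II$. Therefore $\Delta_\Gamma y=0$ implies
\[
\Delta_\Gamma b_0=\dv_\Gamma\big(V(2\II-\kappa)\nb y\big).
\]
The field on the right is bounded in $C^\eps$, so $b_0$ is bounded in $C^{1,\eps}$ in the interior.

The identity $c\,\dn c=\nb y^1\cdot\nb b_0^1-V\II(\nb y^1,\nb y^1)$ bounds $\partial_tc$. Finally, $b_1=v\cdot\nb y$, $\dn v=a-v\cdot\nb v$ and $|\dn\nb y|\ls L$. With \eqref{S} this gives the bounds for $b_1$.
\end{proof}

We extend $c,b_0,b_1$ from a neighborhood of $\overline{\DD}_3$ to $\R^2$ with the same bounds. In the next two statements $\zeta$ and $P_\la$ refer to the variable $y$. The sets $\{y\in\DD_2\}$ cover $\Gamma$.

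\begin{lemma}\label{DN}
For large $\la$ and $s=\pm\frac12$,
\[\|P_\la(\zeta\NN h)-c|D|P_\la(\zeta h)\|_2\ls\la^{-s}\|h\|_{H^s(\Gamma)} .\]
\end{lemma}
\begin{proof}
As in \cite[Appendix]{SZ1}, we start by comparing $\NN^2$ with $-\Delta_\Gamma$. Let $F=\nabla\HH h$. Integrating $\dv(|F|^2N-2(F\cdot N)F)$ gives the Rellich inequality
\[\big|\|\NN h\|_{L^2(\Gamma)}^2-\|\nb h\|_{L^2(\Gamma)}^2\big|\ls\|h\|_{H^{1/2}}^2.\]
By polarization, $\NN^2+\Delta_\Gamma$ is bounded from $H^{1/2}$ to $H^{-1/2}$.

Choose a symbol $\mu\approx\la$ equal to $|\xi|$ on the support of $P_\la$, such that $\mu-\la$ is as in \eqref{comm} with $j=1$. Let $Q=c\mu(D)$ and $Jh=P_\la(\zeta h)$. By \eqref{comm}, $\operatorname{Re}\langle Qf,f\rangle\gtrsim\la\|f\|_2^2$. Also by \eqref{comm}, both $J\Delta_\Gamma$ and $-Q^2J$ differ from $c^2\Delta J$ by operators of norm $O(\la^{1/2})$ from $H^{1/2}$ to $L^2$.

The operator to be estimated is $X=J\NN-QJ$. It satisfies
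\[
QX+X\NN=J\NN^2-Q^2J=:E,\qquad\|E\|_{H^{1/2}\to L^2}\ls\la^{1/2}.
\]
The semigroup $e^{-r\NN}$ is uniformly bounded on $H^{1/2}$, the form domain of $\NN$. Differentiating $e^{-rQ}Xe^{-r\NN}$ in $r$ gives $X=\int_0^\infty e^{-rQ}Ee^{-r\NN}dr$. Hence $\|X\|_{H^{1/2}\to L^2}\ls\la^{-1/2}$. Then $X(1+\NN)=X+E-QX$ has norm $O(\la^{1/2})$ from $H^{1/2}$ to $L^2$, which is the case $s=-\frac12$.
\end{proof}

We can now gain half a derivative over Sobolev embedding. It is essential that the right side below is sublinear in $\LL$.

\begin{proposition}\label{gain}
For all $t<T$,
\[
\int_0^t\big(\|V\|_{C^{1,\sigma/4}(\Gamma)}+\|\kappa\|_{C^{1/2}(\Gamma)}\big)ds\ls\LL(t)^{1/2}.
\]
\end{proposition}
\begin{proof}
Fix a chart and a large $\la$. By \eqref{S}, the real functions
\[f_1=\la P_\la(\zeta V),\qquad f_2=\la^{-1/2}P_\la(\zeta a_n)\]
are $O(\la^{-1/2-\sigma})$ in $L^2$. We write $\equiv$ for equality up to an error of $L^2$ norm $O(L)$. In particular, an operator of norm $O(\la^{1/2}L)$ applied to a function of this size may be discarded.

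\emph{Step 1: localization.} By \eqref{id1} and \eqref{S},
\[\|(\partial_t+(b_0+2b_1)\cdot\nabla)(\zeta V)-\zeta a_n\|_{H^1}\ls L.\]
By Lemma \ref{acc},
\[\|(\partial_t+b_0\cdot\nabla)(\zeta a_n)-\zeta\NN\Delta_\Gamma V\|_{H^{-1/2}}\ls L.\]
Apply $\la P_\la$ and $\la^{-1/2}P_\la$, respectively. By \eqref{comm}, the commutators with the transport terms are $O(L\|V\|_{H^1})$ and $O(\|a_n\|_{L^2})$. Next use Lemma \ref{DN} with $h=\Delta_\Gamma V$ and $s=-\frac12$. The difference $\zeta\Delta_\Gamma V-c^2\Delta(\zeta V)$ is bounded in $H^{1/2}$, and $c^2$ can be commuted with $|D|P_\la$ by \eqref{comm}. We obtain
\begin{equation}\label{sys}
(\partial_t+(b_0+2b_1)\cdot\nabla)f_1\equiv\la^{3/2}f_2,\qquad
(\partial_t+b_0\cdot\nabla)f_2\equiv-\la^{-3/2}c^3|D|^3f_1 .
\end{equation}

\emph{Step 2: diagonalization.} Let $\flat$ denote smooth truncation to frequencies $O(\sqrt\la)$. It changes $b_0,b_1$ by $O(\la^{-1/2}L)$ and powers of $c$ by $O(\la^{-1})$ in $L^\infty$. Such changes are negligible in \eqref{sys}. Put
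\[
e=b_1^\flat,\qquad\mathcal D=\partial_t+(b_0^\flat+e)\cdot\nabla,\qquad\Lambda_\pm=(c^{\pm3/2})^\flat|D|^{\pm3/2}\theta(D/\la).
\]
On functions with frequencies in $\la/4\le|\xi|\le4\la$, \eqref{comm} gives
\[
\Lambda_\pm\Lambda_\mp=1+O(\la^{-1}),\quad\Lambda_-c^3|D|^3=\Lambda_++O(\la^{1/2}),\quad[\mathcal D,\la^{3/2}\Lambda_-]=O(L).
\]
With $f_3=\la^{3/2}\Lambda_-f_2$, the system becomes
\[(\mathcal D+e\cdot\nabla)f_1\equiv\Lambda_+f_3,\qquad(\mathcal D-e\cdot\nabla)f_3\equiv-\Lambda_+f_1.\]
Thus $F=f_1+if_3$ satisfies
\[
(\mathcal D+i\Lambda_+)F\equiv-e\cdot\nabla\overline F,\qquad(\mathcal D-i\Lambda_+)\overline F\equiv-e\cdot\nabla F .
\]

To remove the coupling, let $S=\frac1{2i}\,e\cdot\nabla\Lambda_-$, an operator of norm $O(\la^{-1/2})$. Bernstein's inequality and Lemma \ref{iso} give $\|\partial_te\|_\infty\ls\la^{1/2}L$. On the same class of functions we therefore have
\[
[\mathcal D+i\Lambda_+,S]=O(L),\qquad2iS\Lambda_+=e\cdot\nabla+O(1),\qquad Se\cdot\nabla=O(\la^{1/2}).
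\]
It follows that
\[(\mathcal D+i\Lambda_+)S\overline F\equiv S(\mathcal D-i\Lambda_+)\overline F+2iS\Lambda_+\overline F\equiv e\cdot\nabla\overline F.\]
Hence $G=F+S\overline F$ has frequencies in $\la/4\le|\xi|\le4\la$ and satisfies
\[
(\mathcal D+i\Lambda_+)G\equiv0,\qquad\|G\|_2\ls\la^{-1/2-\sigma},\qquad\|F-G\|_\infty\ls\la\|S\overline F\|_2\ls\la^{-\sigma}.
\]

\emph{Step 3: summation.} Split $[0,t]$ into $O(\la^{1/2+\sigma}\LL(t))$ intervals $I$ with $\int_IL\le\la^{-1/2-\sigma}$. On each, Lemma \ref{str} gives $\|G\|_{L^2_IL^\infty}^2\ls\la^{-1/2-2\sigma}\log\la$. Moreover $\|f_2\|_\infty\ls\|f_3\|_\infty$, since $(c^{-3/2})^\flat\approx1$. Summing over $I$ yields
\begin{equation}\label{dyad}
\|f_1\|_{L^2(0,t;L^\infty)}+\|f_2\|_{L^2(0,t;L^\infty)}\ls\la^{-\sigma/3}\LL(t)^{1/2}.
\end{equation}
Multiplying by $\la^{\sigma/4}$ and summing over $\la$ gives the bound for $V$. The bounded frequencies are controlled by \eqref{S}.

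For $\kappa$, recall that $\NN\kappa+a_n=-\partial_np_0$ is bounded in $H^{1/2}(\Gamma)$. Lemma \ref{DN} with $s=\frac12$ gives
\[\|c^\flat|D|P_\la(\zeta\kappa)+\la^{1/2}f_2\|_2\ls\la^{-1/2}.\]
By Bernstein's inequality, $\la^{1/2}\|P_\la(\zeta\kappa)\|_\infty\ls1+\|f_2\|_\infty$. Take the supremum over $\la$ and use \eqref{dyad}.
\end{proof}

It remains to estimate the top-order energy. Define
\[
\mathscr E=1+\|w\|_2^2+\|\nb a_n\|_{L^2(\Gamma)}^2+\|\omega\|_{H^2}^2,\qquad Z=1+\|v\|_{H^3}+\|p\|_{H^{5/2}}+\|w\|_2,
\]
and $B=L+\|\kappa\|_{C^{1/2}(\Gamma)}$.

\begin{proposition}\label{energy}
We have $\mathscr E\approx Z^2$ and $\mathscr E(t)\le\mathscr E(0)\exp\big(C\int_0^tB\,ds\big)$.
\end{proposition}
\begin{proof}
We use only \eqref{S}. It implies that $\|p\|_{C^{1/2}}\ls B$, and that $n$ and $\II$ are multipliers of $H^{1/2}(\Gamma)$. The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
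\begin{gathered}
L+\|v\|_{H^2}\ls Z^{1/2},\qquad\|\nabla v\|_{W^{1,4}}^2\ls LZ,\\
\|\nabla v\|_{H^{1/2,8}}+\|a\|_8\ls B^{3/4}Z^{1/4},\qquad\|a\|_{W^{1,8/3}}\ls B^{1/4}Z^{3/4}.
\end{gathered}
\end{equation}
Here $H^{1/2,8}$ is the Bessel potential space, and $p$ is interpolated between $C^{1/2}$ and $H^{5/2}$ (see \cite{BM}). Using also the trace embedding $W^{1,1}(\Omega)\to L^1(\Gamma)$, we deduce
\begin{equation}\label{prod}
\|a\otimes a\|_{H^1}\ls BZ,\qquad\|a\|_{L^6(\Gamma)}^6\ls B^4Z^2,\qquad\|\nabla^2v\|_{L^3(\Gamma)}^3\ls LZ^2 .
\end{equation}

\emph{Step 1: coercivity.} The trace theorem gives $\mathscr E\ls Z^2$. Since $\|\Delta p\|_{H^1}\ls\|\nabla v\|_4\|\nabla v\|_{W^{1,4}}\ls Z^{3/4}$, the Neumann estimate gives $\|p\|_{H^{5/2}}\ls\mathscr E^{1/2}+Z^{3/4}$.

Let $\varrho=\|\omega\|_{H^2}+\|v\|_{H^2}$. The vector fields
\[N_iN_j\partial_{ij}v,\qquad N_i\partial_{il}v,\qquad\partial_{jl}v\]
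have divergence and curl $O(\varrho)$ in $L^2$. The normal trace of each of the last two is a component of a field of the preceding type, up to $O(\varrho)$ in $H^{1/2}(\Gamma)$. This is because the skew part of $\nabla v$ is given by $\omega$. Three applications of \eqref{divcurl} therefore give
\[\|v\|_{H^3}\ls\varrho+\|n_in_jn_l\partial_{ij}v^l\|_{H^{1/2}(\Gamma)}.\]
By \eqref{id2}, the last function equals $q-n\cdot\curl\omega+\II*\nabla v$, and $\|q\|_{L^2(\Gamma)}\ls\|v\|_{H^2}^{1/2}\|v\|_{H^3}^{1/2}\ls Z^{3/4}$. By \eqref{id3}, $\|\nabla q\|_2\ls1+\|w\|_2$. Altogether $Z\ls\mathscr E^{1/2}+Z^{3/4}$, so $Z^2\ls\mathscr E$.

\emph{Step 2: smooth solutions.} We show that $\frac d{dt}\mathscr E\ls BZ^2$. Differentiating the vorticity equation twice gives
\[\tfrac d{dt}\|\omega\|_{H^2}^2\ls(LZ+\|\nabla v\|_{W^{1,4}}^2)Z\ls LZ^2.\]
Write $w=\tilde w+\nabla U$, where $\Delta U=\dv w$ and $U|_\Gamma=0$. Then $\|U\|_{H^1}+\|\tilde w\|_2+\|\tilde w\cdot n\|_{H^{-1/2}(\Gamma)}\ls Z$. By \eqref{id4}, the fractional Leibniz rule and \eqref{GN},
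\[
\|\partial_nU\|_{H^1(\Gamma)}\ls\|\dv w\|_{H^{1/2}}\ls LZ+\|\nabla v\|_{H^{1/2,8}}\|\nabla a\|_{8/3}+L^2\|v\|_{H^2}\ls BZ .
\]
In \eqref{id5} we substitute
\[\tr(\nabla v\nabla w)=\dv(w\cdot\nabla v),\qquad\tr(\nabla a)^2=\dv(a\cdot\nabla a-a\dv a)+(\dv a)^2.\]
The terms not in divergence form are $O(Z)$ in $L^{6/5}$. Hence $\|\dv D_tw\|_{H^{-1}}\ls BZ$, and $\int D_tw\cdot\nabla U=O(BZ^2)$.

By \eqref{GN} and \eqref{prod}, the products $a\otimes a$, $\nabla^2v\otimes\nabla v$ and $\nabla v\otimes\nabla v$ are $O(BZ)$ in $H^1(\Omega)$. So $\|\mathfrak R\|_{H^{1/2}(\Gamma)}\ls BZ$. Now \eqref{id3} and \eqref{id2} yield
\[
\frac12\frac d{dt}\|w\|_2^2=-\int_\Gamma D_tq\,\tilde w\cdot n+O(BZ^2)=\int_\Gamma\Delta_\Gamma a_n\,w\cdot n+O(BZ^2).
\]
Here $w\cdot n=D_ta_n-a\cdot D_tn$, and \eqref{prod} gives
\[\|a\cdot D_tn\|_{H^1(\Gamma)}\ls L\|a\|_{H^1(\Gamma)}+\|a\|_{L^6(\Gamma)}\|\nabla^2v\|_{L^3(\Gamma)}\ls BZ.\]
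Finally, $\int_\Gamma\Delta_\Gamma a_n\,D_ta_n=-\frac12\frac d{dt}\|\nb a_n\|_{L^2(\Gamma)}^2+O(LZ^2)$. This proves the claim.

\emph{Step 3: approximation.} Approximate the state at a time $t_0<T$ by smooth states in $H^3\times H^4$. By the local theory, the resulting smooth solutions are bounded in $H^3\times H^4$ on an interval whose length is locally uniform in $t_0$. They converge there to our solution in all lower Sobolev norms. In particular they satisfy \eqref{S}, and $B$ converges uniformly. The energy converges at $t_0$, because $p$ and $q$ solve elliptic problems depending continuously on the state. At later times it is lower semicontinuous. Hence $\mathscr E(t)\le\mathscr E(t_0)\exp(C\int_{t_0}^tB)$ on this interval, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Propositions \ref{gain} and \ref{energy} give $\log(2+Z(t))\ls\LL(t)$. Insert this in Lemma \ref{log} with $\delta=\sigma/4$, integrate, and use Proposition \ref{gain} again:
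\[
\LL(t)\ls\LL(t)^{1/2}+\int_0^t(1+\|\omega\|_\infty)\LL\,ds .
\]
Young's and Gr\"onwall's inequalities show that $\LL$ is bounded on $[0,T)$. So $Z$ is bounded, and with it $\|v\|_{H^3}+\|\kappa\|_{H^2(\Gamma)}$. The ball radius is bounded below. The solution therefore extends past $T$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}
We keep the assumptions of Section \ref{s2} and suppose that, for some $0<\eps\le1/10$,
\begin{equation}\label{hyp2}
\sup_{t<T}\|V\|_{H^{3/2+\eps}(\Gamma_t)}<\infty .
\end{equation}
By Theorem \ref{th1} it suffices to bound $\kappa$ in $H^{1+\eps/2}$. So far the geometry is controlled only in $C^1$, so we first bound the curvature pointwise. Throughout, $T/2<t_1<T$.

\begin{lemma}\label{C2}
Under \eqref{hyp2}, $\eta$ is bounded in $C^{2,\eps}$ and $v$ is bounded in $W^{1,6}$.
\end{lemma}
\begin{proof}
Let $k$ and $Y$ now denote the suprema over $[0,t_1]$ of the quantities in Lemma \ref{geo}. By \eqref{sob} and Sobolev embedding, $V$ is bounded in $C^{1/2+\eps}\cap W^{1-1/m,m}$ with $m=6/(1-2\eps)$. Lemma \ref{vel} bounds $v$ in every $L^l$ with $l<\infty$, and gives $\|v\|_{W^{1,m}}\ls k$. By interpolation and \eqref{eta},
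\begin{equation}\label{tame}
\|v\|_{C^{1/2+\eps}}+\|v\cdot\nabla v\|_6\ls k,\quad\|v\|_{C^\eps}\ls k^{1/4},\quad\|\nabla\eta\|_{C^{1/2+\eps}}+\|\eta_t\|_{C^{1/2+\eps}}\ls k^{3/4}.
\end{equation}

Let $\Xi_0$ be a smooth vector field supported in the unit disc with $\int\Xi_0=0$. Fix $t\le t_1$, $x_0'\in\DD_4$ and a small $r$. Set
\[
\Xi=r^{-1}\Xi_0\Big(\frac{x'-x_0'}r\Big),\quad\psi=\dv\Xi,\quad\chi_r=\chi\Big(\frac{x_3-\eta(t,x_0')}r\Big),\quad\Theta=(-\Xi\,\partial_3\chi_r,\ \psi\chi_r).
\]
Then $\dv\Theta=0$ and $|\Theta|\ls r^{-2}$, and $\psi$ annihilates affine functions. Let $I\subset[0,t_1]$ be an interval of length $r^{3/2}$ containing $t$. Since $\eta_t$ is bounded, for $s\in I$ the graph over the support of $\Xi$ stays in $\{\chi_r=1\}$. Hence $\int_{\Omega_s}\Theta=(0,\int\psi\eta)$. Subtracting from $v$ its value at one point and using \eqref{tame}, we get
\[
\Big|\int_{\Omega_s}v\cdot\Theta\Big|\ls kr^{3/2+\eps}.
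\]
The Euler equations give
\[
\frac d{ds}\int_{\Omega_s}v\cdot\Theta=-\int\kappa\psi\,dx'+\int\eta_tv^3\psi\,dx'-\int_{\Omega_s}(v\cdot\nabla v)\cdot\Theta .
\]
By \eqref{tame}, the last two terms are $O(kr^\eps)$ and $O(kr^{1/2})$. So the average over $I$ of $\int\kappa\psi\,dx'$ is $O(kr^\eps)$.

To pass from the average to the time $t$, put $\vartheta=2(1+\eps)/3$. Interpolation between $C^{1/2+\eps}$ and $C^{2,\eps}$ gives
\[\|\nabla\eta(s)-\nabla\eta(t)\|_\infty\ls(r^{3/2}k)^\vartheta Y^{1-\vartheta}=r^{1+\eps}k^\vartheta Y^{1-\vartheta}.\]
Since $\kappa=-\dv(\nabla\eta/|\nu|)$, $\|\nabla\psi\|_1\ls r^{-1}$ and $k\ls Y$, it follows that
\[
\Big|\int\kappa(t)\psi\,dx'\Big|\ls r^\eps k^\vartheta Y^{1-\vartheta}.
\]
For a radial mollifier $\varphi_r$, the functions $\varphi_{r/2}-\varphi_r$ and $r\partial_j(\varphi_{r/2}-\varphi_r)$ are admissible choices of $\psi$. Summing over dyadic $r$ gives $\|\kappa\|_{C^\eps}\ls k^\vartheta Y^{1-\vartheta}$. By \eqref{schauder}, $Y\ls k\ls Y^{1/(1+\eps)}$. Thus $Y$ and $k$ are bounded independently of $t_1$.
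\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $K=1+\sup_{[0,t_1]}\|\kappa\|_{H^1(\Gamma)}$. Lemma \ref{C2} and \eqref{mce} give $\|p_0\|_{H^2}\ls1$ and $\|\eta\|_{H^3}\ls K$. Put $F=|\nu|\NN\kappa$. By \eqref{eta}, \eqref{hyp2} and the $C^{1/2}$ bound for $v$,
\begin{equation}\label{F1}
\|\zeta\eta_t\|_{H^{3/2+\eps}}+\|\zeta(F+\eta_{tt})\|_{H^\eps}\ls K .
\end{equation}
Let $f=f(x')$ be supported in $\DD_3$, so that $\int Ff\,dx'=\int_\Omega\nabla\HH\kappa\cdot\nabla\HH f$. Differentiating along $W=(v\cdot N)N$ gives
\[
\frac d{dt}\int Ff\,dx'=\int_\Gamma(\dn\kappa\,\NN f+\NN\kappa\,\dn f)+\int_\Omega\nabla W*\nabla\HH\kappa*\nabla\HH f .
\]
By \eqref{id1}, $\dn\kappa$ is bounded in $H^{-1/2+\eps}$. Moreover $|\dn f|\ls|\nabla f|$, $\|\nabla W\|_6\ls1$ and $\|\nabla\HH\kappa\|_3\ls K$. Hence
\begin{equation}\label{F2}
\|\zeta\partial_tF\|_{H^{-3/2+\eps}}\ls K .
\end{equation}
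Compare $P_\la(\zeta F)(t)$ with its average over a time interval of length $\tau\approx\la^{-3/2}$. By \eqref{F1} and \eqref{F2},
\[
\|P_\la(\zeta F)\|_2\ls K\big(\tau^{-1}\la^{-3/2-\eps}+\la^{-\eps}+\tau\la^{3/2-\eps}\big)\ls K\la^{-\eps}.
\]
Therefore $\|\NN\kappa\|_{H^{\eps/2}}\ls K$, and so $\|\kappa\|_{H^{1+\eps/2}}\ls K$. Interpolation with the $L^2$ bound for $\kappa$ gives $K\ls K^{2/(2+\eps)}$. Thus $\kappa$ is bounded in $H^{1+\eps/2}$ on $[0,T)$. None of the three cases of Theorem \ref{th1} occurs, which is a contradiction.
\end{proof}

\end{document}
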